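\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ms}{\mathfrak{m}}
\newcommand{\pa}{\partial}
\newcommand{\lda}{\lambda}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\textbf{On the compactness of critical metrics of the isoperimetric quotient over scalar-flat conformal classes}}
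\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a compact $n$-dimensional manifold with boundary, the critical points of the isoperimetric quotient among scalar-flat conformal metrics solve a conformally invariant integral equation of Hang, Wang and Yan. We prove that, unless the manifold is conformal to the ball, the set of all positive solutions is compact if (i) $3\le n\le 7$; or (ii) $n\le 19$ and the metric is locally conformally flat near the boundary; or (iii) the boundary has no umbilic point. No energy bound is assumed. The dimension in (ii) is sharp: for every $n\ge 20$, compactness fails on a smooth convex domain of $\R^n$ which is not a ball.
\end{abstract}

\section{Introduction}

Carleman's proof \cite{C} of the isoperimetric inequality on minimal discs shows that no flat conformal metric on the disc has a larger isoperimetric quotient than the Euclidean one. For multiply connected plane domains, Jacobs \cite{J} found that the best constant in Carleman's inequality is larger and is attained.

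Hang--Wang--Yan \cite{HWY1,HWY} carried this problem to higher dimensions. Let $(M,g)$ be a smooth compact connected manifold of dimension $n\ge3$ with nonempty boundary. We always assume that the first Dirichlet eigenvalue $\lda_1(L_g)$ of $L_g=-\Delta_g+\frac{n-2}{4(n-1)}R_g$ is positive, which is equivalent to the existence of a scalar-flat metric in the conformal class $[g]$. They considered
\be\label{theta}
\Theta_{M,g}=\sup\left\{\frac{\math{Vol}_{\hat g}(M)}{\mathrm{Area}_{\hat g}(\pa M)^{\frac n{n-1}}}:\ \hat g\in[g],\ R_{\hat g}=0\right\}.
\ee
The competing metrics are $\hat g=(P_gv)^{\frac4{n-2}}g$, where $v>0$ on $\pa M$ and $P_g$ is the Poisson kernel of $L_g$. Up to a constant factor, the critical points are the solutions of
\be\label{EL}
v(\xi)^{\frac n{n-2}}=n\int_MP_g(x,\xi)\,(P_gv)(x)^{\frac{n+2}{n-2}}\ud vol_g(x),\qquad v>0\ \mbox{ on }\pa M.
\ee
Equivalently, $\hat g$ is a conformal metric which is scalar-flat and in which Serrin's overdetermined problem \cite{Se} has a solution:
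\be\label{serrin}
R_{\hat g}=0,\quad -\Delta_{\hat g}\hat w=n\ \mbox{ in }M,\qquad \hat w=0,\quad|\nabla\hat w|_{\hat g}=1\ \mbox{ on }\pa M.
\ee

It was proved in \cite{HWY} that \eqref{theta} is attained when it exceeds its value for the ball, and it was conjectured there that this happens whenever $M$ is not conformal to the ball. Jin--Xiong \cite{JX} established the strict inequality when $n\ge12$ and there is a nonumbilic boundary point, and when $n\ge10$, the boundary is umbilic and the Weyl tensor is nonzero somewhere on it. Chen--Jin--Ruan \cite{CJR} lowered these dimensions to $9$ and $7$. Gluck--Zhu \cite{GZ} treated balls with a small hole.

These works concern maximizers, and correspond to the existence theory of the Yamabe problem. In that problem, Schoen \cite{S} went on to ask about the set of all solutions. Off the round sphere it is compact for $n\le7$ (Li--Zhang \cite{LZ}, Marques \cite{M}) and in fact for $n\le24$ (Khuri--Marques--Schoen \cite{KMS}), while it can be noncompact for $n\ge25$ (Brendle \cite{B2}, Brendle--Marques \cite{BM}). For the boundary Yamabe problem, see Almaraz \cite{A1,A2} and Kim--Musso--Wei \cite{KMW}. On the ball, the conformal group makes the solution set of \eqref{EL} noncompact, and so the corresponding question is:

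\begin{ques}
If $(M,g)$ is not conformally diffeomorphic to the ball, is the set of solutions of \eqref{EL} compact?
\end{ques}

Xiong \cite{X} raised the compactness problem for a weighted version of \eqref{EL} on the ball. We know of no earlier a priori estimate for arbitrary solutions of \eqref{EL} on manifolds. Our main results are the following.

\begin{thm}\label{main}
Suppose that $\lda_1(L_g)>0$, that $(M,g)$ is not conformally diffeomorphic to the Euclidean ball, and that one of the following holds:
\begin{itemize}
\item[(i)] $3\le n\le7$;
\item[(ii)] $3\le n\le19$ and $g$ is locally conformally flat near $\pa M$;
\item[(iii)] $n\ge 3$ and $\pa M$ has no umbilic point.
\end{itemize}
Then there are positive constants $C,C_k$ such that every continuous solution of \eqref{EL} satisfies $C^{-1}\le v\le C$ and $\|v\|_{C^k(\pa M)}\le C_k$ for all $k$.
\end{thm}

Case (ii) puts no condition on the shape of the boundary, so it covers all smooth bounded Euclidean domains other than balls. For $n\ge4$, condition (iii) holds for an open dense set of metrics, by transversality. Thus compactness is generic in every dimension. The bound $19$ cannot be improved.

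\begin{thm}\label{counter}
For every $n\ge20$ there is a smooth bounded convex domain in $\R^n$, not a ball, on which \eqref{EL} has solutions $v_j$ with $\max v_j\to\infty$. It can be taken arbitrarily close to the unit ball in $C^\infty$.
\end{thm}

The proof of Theorem \ref{main} also gives a count of the solutions.

\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{main}, the total Leray--Schauder index of the solutions of \eqref{EL} is $-1$.
\end{cor}

The usual route to compactness is to show that blow-up points are isolated and simple; see \cite{KMS}, and Jin--Li--Xiong \cite{JLX} for integral equations with Riesz kernels. Equation \eqref{EL} does not fit this scheme well. It contains two nested nonlinearities, and its limit away from a blow-up point is still nonlinear. We take another route, which looks only at the highest bubble. When \eqref{EL} is solved for $v$, its right side is convex in $v$. As a result, the rest of the solution, however many bubbles it contains, acts on the highest bubble with a definite sign.

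The geometry gives the opposite sign, through a quadratic form and a mass, as in \cite{KMS}. Here the mass belongs to an $(n+1)$-dimensional manifold, obtained by rotating $M$ about its boundary. We use the positive mass theorem in the following form: \emph{if a complete scalar-flat manifold of dimension $n+1$ has, outside a compact set, the metric $\varphi^{\frac4{n-1}}|\mathrm dy|^2$ with $\varphi=1+A|y|^{1-n}+O(|y|^{-n})$, then $A\ge0$.} This is due to Schoen--Yau \cite{SY1,SY2}. Witten's theorem \cite{W} suffices when $M$ is spin, in particular for Euclidean domains. Theorem \ref{counter} follows the scheme of Brendle \cite{B2}.

Section \ref{s2} sets up the notation and explains the proof. Sections \ref{s3} and \ref{s4} contain the convexity argument and the Pohozaev identity. Cases (i) and (iii) are proved in Section \ref{s5}. Case (ii), Theorem \ref{counter} and Corollary \ref{cor} are proved in Section \ref{s6}.

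\section{Idea of the proof}\label{s2}

Throughout, $m=n-1$, $1\le a\le n$, $x=(x',x_n)$, $g_0$ is the Euclidean metric, $B\subset\R^n$ is the unit ball and $\Sp=\pa B$. We fix a radial cutoff $0\le\chi\le1$, supported in $\{|x|<1\}$ and equal to $1$ on $\{|x|\le1/2\}$, and put $\chi^R=\chi(\cdot/R)$. We pass to subsequences freely.

Let $P=P_g$ and let $P^*$ be its adjoint. Equation \eqref{EL} reads $v=\T(v)$, where
\[
\T(v)=\Big(nP^*\big((Pv)^{\frac{n+2}{n-2}}\big)\Big)^{\frac{n-2}n}.
\]
For each $\xi$, $\T(v)(\xi)$ is a norm of $Pv$ raised to the power $\frac{n+2}n$. Hence $\T$ is convex. If $g$ is replaced by $\rho^{\frac4{n-2}}g$, then $\T(v)$ becomes $\rho^{-1}\T(\rho v)$. We can compute $\T$ from
\be\label{sys}
L_gu=0,\quad L_gw=nu^{\frac{n+2}{n-2}}\ \mbox{ in }M,\qquad u=v,\quad w=0,\quad\pa_\eta w=\T(v)^{\frac n{n-2}}\ \mbox{ on }\pa M,
\ee
where $\eta$ is the inner unit normal. Since $w\ge0$, the Harnack inequality and the Hopf lemma bound $w$ locally, and then in $C^{1,1/2}$, wherever $u$ and $\pa_\eta w$ are bounded. Where $\pa_\eta w$ is also bounded below, Schauder estimates show that $\T(v)$ has one more derivative than $v$. We refer to these facts as \emph{local regularity}.

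Let $\varrho=2|x+e_n|^{-2}$. The map $\zeta=e_n-\varrho\,(x+e_n)$ is an isometry from $(\R^n_+,\varrho^2g_0)$ to $(B,g_0)$ which sends $\infty$ to $e_n$, and we use it to identify the two spaces. Put $w_0=\frac12(1-|\zeta|^2)=\varrho x_n$. The bubble is the solution $U=\varrho^{\frac{n-2}2}$, $W=Uw_0$ of \eqref{sys} on $\R^n_+$ with $\T(U)=U$. If $Y$ is a spherical harmonic of degree $k$ on $\Sp$, then
\be\label{spec}
\T'(U)(UY)=\frac{n+2}{n+2k}\,UY.
\ee
So the kernel of $1-\T'(U)$ is spanned by the functions $\zeta_aU$, which come from translations and dilations.

A \emph{frame} is a sequence of metrics $g_i\in[g]$, boundary charts $\Phi_i$ defined on a fixed neighborhood of $\overline{B_1^+}$ in $\overline{\R^n_+}$, and numbers $\lda_i\to0$, with the following properties: $g_i$ and $\Phi_i$ converge smoothly to a metric and a chart, $\det\Phi_i^*g_i=1$, and $\Phi_i^*g_i(0)\to g_0$. Given a frame, we work with the metric $\lda_i^{-2}g_i$ and the coordinates $x\mapsto\Phi_i(\lda_ix)$, and we usually drop the index $i$. On $B^+_{1/\lda}$ the metric is $e^h$, with $h$ symmetric and trace-free. We write $\jx=1+\dist(x,0)$ on $M$. The Poisson kernel satisfies the standard estimates (cf. \cite[Section 2]{HWY})
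\be\label{kernel}
P(x,\xi)\asymp\frac{\dist(x,\pa M)}{\dist(x,\xi)^n},\qquad\frac{P(x,\xi)}{P_0(x,\xi)}\to1\quad\mbox{if }\lda(\jx+\langle\xi\rangle)\to0,
\ee
where $P_0$ is the kernel of $\R^n_+$.

Let $\chi_a=\chi\zeta_a$ on the boundary. For every frame we construct a function $V$ close to $U$ and a vector $\mathbf c=(c_1,\dots,c_n)$ with
\be\label{proj}
V=\T(V)+\sum_ac_a\chi_a,\qquad\int\chi_a(V-U)\ud x'=0\quad\mbox{for all }a.
\ee
If solutions of \eqref{EL} blow up, convexity gives $c_n\ge0$ in a frame adapted to their maxima. A Pohozaev identity for $V$ shows, roughly, that
\[
-c_n\approx(\mbox{a quadratic form in the Taylor polynomial of }h)+\lda^{n-1}(\mbox{a mass}).
\]
The mass is positive, so we have a contradiction whenever the quadratic form is positive. For Euclidean domains the form becomes indefinite at $n=20$, and we can then arrange that $\mathbf c=0$.

\section{The sign given by convexity}\label{s3}

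On $\pa M$ let $\|\phi\|_*=\sup\jx^{n-2}|\phi|$ and $\|\phi\|_1=\int\jx^{-n}|\phi|$. We call a sequence of continuous functions $V$ \emph{admissible} if $V\asymp\jx^{2-n}$ and $V\to U$ locally uniformly. Let $K_R=\{|x|\le R,\ x_n\ge1/R\}$. Splitting each integral at half the distance from the point of evaluation to the origin, we get from \eqref{kernel} that
\be\label{tight}
P(\jx^{2-n})\asymp\jx^{2-n},\quad P^*(\jx^{-n-2})\asymp\jx^{-n},\quad P^*(\jx^{-n-2}1_{M\setminus K_R})\le CR^{-1}\jx^{-n}.
\ee
Let $\xi_i\in\pa M$ tend to $\xi\in\R^m\cup\{\infty\}$. A limit of $\langle\xi_i\rangle^nP(\cdot,\xi_i)$ is a positive multiple of $P_0(\cdot,\xi)$ if $\xi$ is finite. If $\xi=\infty$, it is a positive harmonic function vanishing on $\pa\R^n_+$, hence a multiple of $x_n$. Suppose that $V,\tilde V$ are admissible, $\|\phi_i\|_*\le C$ and $\phi_i\to\phi$ weakly. Since
\[
\frac{\T'(V)\phi}{\T(V)}=\frac{n+2}n\,\frac{P^*\big((PV)^{\frac4{n-2}}P\phi\big)}{P^*\big((PV)^{\frac{n+2}{n-2}}\big)},
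\]
it follows from \eqref{tight} that
\be\label{ratio}
\frac{\T(\tilde V)}{\T(V)}(\xi_i)\to1,\qquad\frac{\T'(V)\phi_i}{\T(V)}(\xi_i)\to\frac{\T'(U)\phi}U(\xi).
\ee
The last function is continuous on $\Sp=\R^m\cup\{\infty\}$. In the same way, $\T(V)$ is admissible and
\be\label{near}
(\T(V)/U)(\xi_i)\to1\quad\mbox{if }\lda\langle\xi_i\rangle\to0.
\ee

\begin{lem}\label{inv}
Let $V$ be admissible. Let $q_1,q_2$ be sequences of continuous functions converging locally uniformly to positive radial functions. For large $i$, the map
\[
(\phi,\mathbf d)\mapsto\Big(\phi-\T'(V)\phi-\sum_ad_aq_1\chi_a,\ \Big(\int\phi\,q_2\chi_a\ud x'\Big)_a\Big)
\]
has a uniformly bounded inverse on $(C(\pa M),\|\cdot\|_*)\times\R^n$.
\end{lem}

\begin{proof}
The map is Fredholm of index zero. Suppose that $\|\phi_i\|_*+|\mathbf d_i|=1$ and that the images tend to zero. A weak limit satisfies $\phi-\T'(U)\phi=\sum d_aq_1\chi_a$. For a positive radial $q$, the matrix $\int q\chi_a\zeta_b\ud x'$ is diagonal and positive. Hence \eqref{spec} gives $\mathbf d=0$, and then the constraints give $\phi=0$. By \eqref{ratio}, $\|\T'(V)\phi_i\|_*\to0$. So $\|\phi_i\|_*\to0$, a contradiction.
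\end{proof}

Take any admissible $\tilde V$ and put $V_0=\T(\tilde V)$. By \eqref{ratio}, $\|V_0-\T(V_0)\|_*\to0$. By \eqref{tight}, $\T''$ is uniformly bounded on a $\|\cdot\|_*$-ball of fixed radius about $V_0$. Lemma \ref{inv} and the contraction principle now give a solution of \eqref{proj} with
\[
\|V-V_0\|_*+|\mathbf c|\to0.
\]
It is admissible and smooth, and it depends continuously on any parameters of the frame. From now on $V$ denotes this solution.

We include a constant $s_i$ in the next proposition for the sake of Corollary \ref{cor}.

\begin{prop}\label{sign}
Let $v_i>0$ solve $v_i=\T(v_i)+s_i$ on $(M,g)$, where $0\le s_i\le C$, and suppose that $\max v_i\to\infty$. Let $g_i,\Phi_i$ be as in the definition of a frame, with $\Phi_i(0)$ a maximum point of $v_i$. Then one can choose $\lda_i\to0$ and translate the charts along the boundary by $o(\lda_i)$ so that $c_n\ge0$ for large $i$.
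\end{prop}

\begin{proof}
\emph{Step 1: The highest bubble.} Choose $\lda$ so that the transformed solution $v$ satisfies $v(0)=U(0)$. Then $v\le C$, $Pv\le C$ and $v=\T(v)+b$. Here either $b=0$, or $b\asymp b(0)\to0$ and $b/b(0)\to1$ locally. By local regularity, the functions in \eqref{sys} converge locally to $v_\infty$, $u_\infty=P_0v_\infty$ and $w_\infty\ge0$. The Riesz representation of $w_\infty$ gives
\[
v_\infty^{\frac n{n-2}}=nP_0^*\big(u_\infty^{\frac{n+2}{n-2}}\big)+\alpha,\qquad\alpha\ge0.
\]
If $\alpha>0$, then $u_\infty$ is bounded below and the integral diverges. So $\alpha=0$. By the Liouville theorem in \cite[Section 6]{HWY1}, every nonzero nonnegative solution of this equation in $L^{2m/(n-2)}_{loc}(\R^m)$ is obtained from $U$ by a translation and a dilation. Hence $v_\infty=U$.

The matrix $\int\chi_a\zeta_bU\ud x'$ is invertible. So after a translation by $o(1)$ and a dilation by $1+o(1)$, we have $\int\chi_a(v-U)\ud x'=0$. Then $\phi=v-V$ satisfies
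\be\label{phi}
\phi-\T'(V)\phi=N+b-\sum_ac_a\chi_a,\qquad\int\chi_a\phi\ud x'=0,
\ee
where $N=\T(v)-\T(V)-\T'(V)\phi\ge0$ by convexity. Put $A=\|N+b\|_1$.

\emph{Step 2: Duality.} The operator $\T'(V)$ is symmetric for the pairing $(\phi,\psi)=\int\phi\psi\,\T(V)^{\frac2{n-2}}$. Under this pairing the norm dual to $\|\cdot\|_*$ is comparable to $\|\cdot\|_1$. Choose $q_1$ with $(\phi,q_1\chi_a)=\int\phi\chi_a\ud x'$. Given $F\in C(\pa M)$ and $\alpha\in\R^n$, Lemma \ref{inv} provides $\psi$ with
\[
\psi-\T'(V)\psi=F+\sum_ad_aq_1\chi_a,\qquad(\psi,\chi_a)=\alpha_a.
\]
By \eqref{phi}, $(\phi,F)=(N+b,\psi)-\mathbf c\cdot\alpha$. Taking $\alpha=0$ and all $F$, we get
\be\label{L1}
\|\T'(V)|\phi|\|_1\le C\|\phi\|_1\le CA.
\ee
Taking $F=0$ and $\alpha=e_n$, we get a function $Z$ with $\|Z\|_*\le C$ and
\be\label{cn}
c_n=(N+b,Z).
\ee
As in the proof of Lemma \ref{inv}, $Z$ converges locally to a positive multiple of $\zeta_nU$. Since $\zeta_n(\infty)=1$, \eqref{ratio} gives $R$ and $c>0$ such that $Z\ge c\jx^{2-n}$ outside $\{|x|\le R\}$ for large $i$.

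\emph{Step 3: We show that $\int_{|x|\le R}N=o(A)$.} Let $u=Pv$, $\bar u=PV$ and
\[
\mathcal N=u^{\frac{n+2}{n-2}}-\bar u^{\frac{n+2}{n-2}}-\tfrac{n+2}{n-2}\,\bar u^{\frac4{n-2}}P\phi\ge0.
\]
Fix $R'>R$. On $\{|x|\le4R'\}$ we have $u/\bar u\to1$ and $\T(v)/\T(V)\to1$. There the mean value theorem gives
\[
N=(n-2+o(1))\varrho^{-1}P^*\mathcal N+o(1)\T'(V)\phi,\qquad\mathcal N\le o(1)\,\bar u^{\frac4{n-2}}P|\phi|.
\]
By \eqref{L1}, the term $o(1)\T'(V)\phi$ and the part of $\mathcal N$ in $\{|x|\le4R'\}$ contribute $o(A)$ to $N$ in $L^1(|x|\le R')$. By \eqref{kernel}, the rest of $\mathcal N$ contributes to $P^*\mathcal N$ a function which is comparable on $\{|x|\le R'\}$ to a single number $\theta\ge0$, with constants independent of $R'$. Therefore
\[
\int_{|x|\le R}\jx^{-n}N\le CR\theta+o(A),\qquad A\ge\int_{|x|\le R'}\jx^{-n}N\ge cR'\theta-o(A).
\]
Since $R'$ is arbitrary, the claim follows.

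By dominated convergence, $(b,Z)\ge c\,b(0)$, because
\[
\int_{\R^m}\zeta_nU^{\frac n{n-2}}\ud x'=\int_\Sp\zeta_n(1-\zeta_n)^{\frac{2-n}2}>0.
\]
Thus \eqref{cn} yields $c_n\ge cA-o(A)\ge0$.
\end{proof}

\section{The Pohozaev identity and the mass}\label{s4}

Let $u,w$ be associated with $V$ by \eqref{sys}. Multiply the metric by $u^{\frac4{n-2}}$ to obtain $\hat g$, and put $\hat w=w/u$. Then \eqref{serrin} holds, except that on the boundary
\[
|\nabla\hat w|_{\hat g}=J:=\Big(1-V^{-1}\sum_ac_a\chi_a\Big)^{\frac n{n-2}}.
\]
We use the tensor
\[
E=\nabla^2_{\hat g}\hat w+\hat g-\hat w\Ric_{\hat g},
\]
which appears in the work of Miao--Tam \cite{MT} on the volume functional. It vanishes for the bubble. It is trace-free, it is divergence-free by the Bianchi identity, and $E(X,\eta)=XJ$ for $X$ tangent to $\pa M$.

Let $X_a=-\pa_a$ for $a<n$ and $X_n=x\cdot\nabla$. On $\Sp$ we have $\dv X_a=-m\zeta_a$. The divergence theorem, followed by an integration by parts on $\pa M$, gives for $1\le R\le1/\lda$
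\be\label{poh}
A_ac_a+o(|\mathbf c|)=\frac12\int_{B_R^+}\langle E,\mathcal L_{X_a}\hat g\rangle-\int_{|x|=R}E(X_a,\nu).
\ee
Here $A_a>0$ are constants, $\nu$ is the outer normal, and everything on the right refers to $\hat g$.

To expand \eqref{poh} we need weighted estimates. A \emph{weight} $\beta(r)$ is a positive linear combination of powers $r^\sigma$ with $1\le\sigma\le n/2$. Put
\[
\|F\|_{k,\beta}=\sup_x\beta(\jx)^{-1}\|F(x+\jx\,\cdot)\|_{C^{k,1/2}(B_{1/2})},
\]
where the H\"older norm is taken on the part of $B_{1/2}$ on which the function is defined. We write $F=O(\beta)$ if these norms are bounded for every $k$. The linearization of \eqref{sys} and \eqref{proj} at the bubble is
\be\label{lin}
\begin{gathered}
-\Delta\phi=F_1,\qquad-\Delta\omega-\tfrac{n(n+2)}{n-2}\varrho^2\phi=F_2\quad\mbox{in }\R^n_+,\\
\omega=0,\qquad\phi-\tfrac{n-2}n\varrho^{-1}\pa_n\omega-\sum_ad_a\chi_a=F_3\quad\mbox{on }\R^m,\qquad\int\chi_a\phi\ud x'=0.
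\end{gathered}
\ee

\begin{lem}\label{flat}
Let $k\ge2$ and let $\beta$ be a weight. If the right side below is finite, then \eqref{lin} has a unique solution for which the left side is finite, and with $C=C(n,k)$,
\begin{multline*}
\|\jx^{n-2}\phi\|_{k,\beta}+\|\jx^{n-1}\omega\|_{k+1,\beta}+|\mathbf d|/\beta(1)\\
\le C\big(\|\jx^nF_1\|_{k-2,\beta}+\|\jx^{n+1}F_2\|_{k-1,\beta}+\|\jx^{n-2}F_3\|_{k,\beta}\big).
\end{multline*}
\end{lem}

\begin{proof}
Normalize the sum on the right to be $1$. Since $0<\sigma<m$, the Green potential of $\jx^{\sigma-n}$ and the Poisson integral of $\jx^{\sigma+2-n}$ are at most $C\jx^{\sigma+2-n}$, and the Green potential of $\jx^{\sigma-n-1}$ is at most $Cx_n\jx^{\sigma-n}$. Functions in our class grow sublinearly, so they are given by their Green and Poisson integrals. Hence \eqref{lin} reduces to the boundary equation
\[
\phi-\T'(U)\phi=\sum_ad_a\chi_a+F,\qquad|F|\le C\beta U.
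\]
Choose $\mathbf d$ so that the right side, divided by $U$, is orthogonal to the first spherical harmonics. By \eqref{spec}, the inverse on their complement has the multiplier $1+\frac{n+2}{2(j-1)}$ in degree $j$. It is the identity plus an operator of order $-1$ on $\Sp$, whose kernel is $O(|\zeta-\zeta'|^{1-m})$. Such an operator preserves bounds by $|\zeta-e_n|^{-\sigma}\asymp\jx^\sigma$. The constraints determine the first harmonics of $\phi/U$. This gives the pointwise bounds, and scaled Schauder estimates give the rest.
\end{proof}

Let $H=O(\beta)$ be a trace-free symmetric tensor on $\R^n_+$. Differentiating \eqref{sys} and \eqref{proj} formally along the metrics $e^{tH}$ gives \eqref{lin}, with sources of the size allowed in Lemma \ref{flat}. Let $E'(H)$ be the resulting variation of $E$. We transplant $H$ to $B$ as a field of endomorphisms, and define
\[
\B(H,H')=-\frac12\int_B\langle E'(H),H'\rangle\ud\zeta .
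\]
Lemma \ref{flat} gives $|E'(H)|\le C\jx\beta(\jx)$ in the metric of $B$. So for $|H'|\le\beta'(\jx)$,
\be\label{Bbound}
|\B(H,H')|\le C\int_1^\infty\beta\beta'r^{-n}\ud r.
\ee

Now assume that there are a trace-free polynomial tensor $H$ and numbers $0\le\va_d\le C\lda^d$, $1\le d\le m/2$, such that $H=O(\beta_0)$ on $\R^n_+$ and $h-H=O(\beta_1)$ on $B^+_{1/\lda}$, where
\be\label{hyp}
\beta_0=\sum_d\va_dr^d,\qquad\beta_1=\big(o(1)+(\lda r)^{1/2}\big)\beta_0+(\lda r)^{n/2}.
\ee
For example, $H$ can be the Taylor polynomial of $h$ about a point $x=o(1)$ where $h$ vanishes, translated to the origin, with $\va_d$ the norm of its part of degree $d$. Put
\[
\E=\lda^m+\sum_{d<m/2}\va_d^2+\va_{m/2}^2|\log\lda|,
\]
where the last term is absent if $m$ is odd. Below, $X_aH$ denotes the componentwise derivative in $\R^n_+$.

\begin{prop}\label{exp}
We have $|\mathbf c|\le C\E$. For each small $\delta>0$ there are numbers $\ms_a(\delta)$ such that
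\be\label{expansion}
\big|A_ac_a+\B(H,1_{\{|x|<\delta/\lda\}}X_aH)+\lda^m\ms_a(\delta)\big|\le(C\delta^{1/2}+o(1))\E,
\ee
with $C$ independent of $\delta$.
\end{prop}

\begin{proof}
By \eqref{tight} and local regularity on dyadic regions, $\jx^{n-2}u$ and $\jx^{n-1}w$ are bounded together with all their scaled derivatives. Let $\beta=\beta_0+(\lda r)^{n/2}$. We apply Lemma \ref{flat} to
\[
(\phi,\omega,\mathbf d)=\big(\chi^{\delta_0/\lda}(u-U),\ \chi^{\delta_0/\lda}(w-W),\ \mathbf c\big).
\]
The sources in which $h$ acts on $(U,W)$ are bounded in the norms with weight $\beta$. So are the cutoff errors, which are supported where $\lda r\asymp\delta_0$. Every other source is a derivative of $\phi$ or $\omega$, of the appropriate order, times a small coefficient. Indeed, $h$ is small if $\delta_0$ is small. The boundary nonlinearity is quadratic in $\pa_\eta w/\pa_nW-1$, which is small by \eqref{near} and interpolation. The interior nonlinearity is $\varrho^2\phi$ times a bounded function tending locally to zero, and $\varrho^2\phi$ decays faster by one power than is required of $F_2$. For a fixed small $\delta_0$ we absorb these terms and obtain
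\be\label{first}
\jx^{n-2}(u-U)=O(\beta),\qquad\jx^{n-1}(w-W)=O(\beta)\qquad\mbox{on }B^+_{1/\lda}.
\ee

Next subtract the solution which defines $E'(H)$. We have $\beta^2\le C\beta_1$ for $r\le1/\lda$, and $\beta\le C\beta_1$ for $r\ge\delta_0/(2\lda)$. So the difference is estimated by Lemma \ref{flat} with the weight $\beta_1$. Hence $|E-E'(H)|\le C\jx\beta_1$. Also, the trace-free part of $\mathcal L_{X_a}\hat g$ is $X_aH+O(\beta_1)$. For $R=\delta/\lda$, the first integral in \eqref{poh}, with its factor $\frac12$, therefore equals $-\B(H,1_{\{|x|<R\}}X_aH)$ up to an error
\[
C\int_1^{2R}\beta\beta_1r^{-n}\ud r\le C\E^{1/2}\big((\delta+o(1))\E\big)^{1/2}.
\]

Let $o=\lim\Phi_i(0)$. By \eqref{tight} and local regularity, $(\lda^{-2}\hat g,\lda^{-1}\hat w)$ converges smoothly on compact subsets of $M\setminus\{o\}$ to a pair $(g_*,w_*)$. The metric $g_*$ is conformal to $g$, the function $w_*$ is positive in the interior, and
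\be\label{limit}
R_{g_*}=0,\qquad\Delta_{g_*}w_*=0,\qquad w_*=0\ \mbox{ and }\ |\nabla w_*|_{g_*}=1\ \mbox{ on }\pa M\setminus\{o\}.
\ee
Thus the last integral in \eqref{poh} is $\lda^m(\ms_a(\delta)+o(1))$. Here $\ms_a=0$ for $a<n$ and, in the unscaled limit chart,
\[
\ms_n(\delta)=\int_{|x|=\delta}(\nabla^2w_*-w_*\Ric_{g_*})(X_n,\nu)\ud s_{g_*}.
\]
Taking one value of $\delta$ and using \eqref{Bbound}, we get $|\mathbf c|\le C\E$. Then \eqref{expansion} follows.
\end{proof}

\begin{lem}\label{mass}
Suppose that $\E\le C\lda^m$ and that $M$ is not conformally diffeomorphic to the ball. Then $\ms=\lim_{\delta\to0}\ms_n(\delta)$ exists and is positive.
\end{lem}

\begin{proof}
\emph{Step 1: The rotated manifold.} We have $\va_d=o(\lda^d)$ for all $d$. Invert the unscaled coordinates by $y=2x/|x|^2$. Passing to the limit in \eqref{first} gives
\[
g_*-g_0=O(|y|^{-n/2}),\qquad w_*-y_n=O(|y|^{1-n/2}),
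\]
with all derivatives. After a change $y'\mapsto y'+y_nO(|y|^{-n/2})$, we may assume that $\pa_{y_n}$ is normal to the boundary.

Let $\bar M$ be $(M\setminus\{o\})\times\Sp^1$ with the circles over the boundary collapsed to points. Give it the metric $\bar g=g_*+w_*^2\,\mathrm d\vartheta^2$, as one does for static potentials. By \eqref{limit}, off the axis,
\[
R_{\bar g}=0,\qquad\Ric_{\bar g}=\Ric_{g_*}-w_*^{-1}\nabla^2w_*.
\]
The condition $|\nabla w_*|=1$ says that there is no cone angle along the axis. In the coordinates $z=(y',y_ne^{\sqrt{-1}\vartheta})\in\R^{n+1}$, it gives
\be\label{AF}
|\bar g-g_0|+|z||\pa\bar g|+|z|y_n|\pa^2\bar g|\le C|z|^{-n/2}.
\ee
Similarly, in a collar normal to the boundary, $\bar g$ is Lipschitz and $W^{2,1}_{loc}$ along the rest of the axis. Since $\dv(\Ric_{\bar g}(z,\cdot))$ is integrable at infinity, $\ms$ exists and is unaffected by our change of coordinates:
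\[
\ms=-\frac1{2\pi}\lim_{R\to\infty}\int_{|z|=R}\Ric_{\bar g}(z,\nu).
\]
This is the Ricci form of the ADM mass; see \cite{H}. Because of the axis, we reduce to the smooth positive mass theorem by the usual deformation argument.

\emph{Step 2: $\bar g$ is not Ricci-flat.} Otherwise $\nabla^2w_*=w_*\Ric_{g_*}$. Then the boundary is totally geodesic and $w_*=r+O(r^3)$, where $r$ is the distance to it, so $\bar g$ is $C^{2,1}$. By the Bishop--Gromov theorem, $\bar M$ is the flat $\R^{n+1}$. The circle acts isometrically with a fixed set of codimension two, so $(M\setminus\{o\},g_*)$ is a half-space. Hence $M$ is locally conformally flat with umbilic boundary. By Liouville's theorem, the conformal map to the punctured ball extends across $o$. This case was excluded.

\emph{Step 3: Positivity.} Suppose that $\ms\le0$. Take $\tau\ge0$, smooth and compactly supported off the axis, with $I=\int\tau|\Ric_{\bar g}|^2>0$. For small $t>0$ and large $R$ put
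\[
g'=\chi^{2R}\bar g+(1-\chi^{2R})g_0-t\tau\Ric_{\bar g}.
\]
On $\{R<|z|<2R\}$ we integrate the contracted Bianchi identity against $z$. This is valid for Lipschitz $W^{2,1}$ metrics, by mollification. With \eqref{AF} and the first variation of the total scalar curvature, it gives
\[
\int R_{g'}=-\frac{4\pi}{n-1}\ms+tI+O(t^2)+o(1)\qquad(R\to\infty).
\]
On the same annulus $|R_{g'}|\le CR^{-1-n/2}/y_n$. We use the inequality $\int|\psi|/y_n\le\int|\nabla\psi|$ for test functions on $\R^{n+1}$, and the Sobolev inequality. For $\psi$ in the completion $\dot H^1$ of $C_c^\infty$, they give
\[
\Big|\int R_{g'}\psi\Big|\le C(t+R^{-1/2})\|\nabla\psi\|_2,\qquad\Big|\int R_{g'}\psi^2\Big|\le C(t+R^{-1/2})\|\nabla\psi\|_2^2.
\]
Choose $t$ small and then $R$ large. Then $Q(\varphi)=\int|\nabla\varphi|^2+\frac{n-1}{4n}R_{g'}\varphi^2$ is coercive on $\R\oplus\dot H^1$. After integration by parts, $Q$ involves only first derivatives of $g'$. So it stays coercive when $g'$ is mollified on a compact set, and we may take $g'$ smooth. The minimizer $\varphi$ of $Q$ on $1+\dot H^1$ is positive, $\varphi^{\frac4{n-1}}g'$ is scalar-flat, and $\varphi=1-cQ(\varphi)|z|^{1-n}+O(|z|^{-n})$ with $c>0$. This contradicts the positive mass theorem.
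\end{proof}

\section{Low dimensional and nonumbilic cases}\label{s5}

We first compute $\B$. Let $\D X$ be the trace-free part of $\mathcal L_Xg_0$. As an endomorphism it is the same on $B$ and on $\R^n_+$. For $n\ge3$, Korn's inequality $\|X\|_{H^1}\le C(\|\D X\|_{L^2}+\|X\|_{L^2})$ holds on bounded Lipschitz domains \cite{D}. As in \cite{B1}, we minimize $\|H-\D X\|_{L^2(B)}$, here with no boundary condition on $X$. This decomposes a smooth trace-free $H$ on $\overline B$ as
\[
H=S+\D X,\qquad\dv S=0\ \mbox{ in }B,\qquad S\zeta=0\ \mbox{ on }\Sp,
\]
with $S$ and $X$ smooth. Let $f=X\cdot\zeta$ on $\Sp$, and let $f_k=f_k(H)$ be its spherical harmonic component of degree $k$.

\begin{lem}\label{formula}
For smooth trace-free $H,H'$ on $\overline B$,
\be\label{B}
\B(H,H')=\frac14\int_Bw_0\langle\nabla S,\nabla S'\rangle+\frac{n-2}n\sum_{k\ge2}k(k-1)\int_\Sp f_kf_k'.
\ee
\end{lem}

\begin{proof}
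We may compute $E'(H)$ from any smooth variation $(\dot g,\dot w)$ of $(g_0,w_0)$ which preserves \eqref{serrin} to first order and for which $\dot g$ has trace-free part $H$. Indeed, such a variation differs from that of Lemma \ref{flat} by a variation through bubbles, along which $E=0$. The tensor $E'(H)$ is trace-free and divergence-free, and $E'(H)\zeta$ is normal on $\Sp$. Hence
\be\label{bdry}
\B(H,\D X')=-\int_\Sp E'(H)(\zeta,\zeta)f'.
\ee

For $H=S$ we take $(\dot g,\dot w)=(S,0)$, and find
\[
E'(S)=\tfrac12\dv(w_0\nabla S)+\tfrac12\mathcal L_{S\zeta}g_0.
\]
This gives the formula for $\B(S,S')$. The field $S\zeta$ is divergence-free and vanishes on $\Sp$. So $E'(S)(\zeta,\zeta)=0$ there, and $\B(S,\D X')=0$.

For $H=\D X$, it suffices to treat $f$ of degree $k$, extended as a homogeneous harmonic polynomial. We take $(\dot g,\dot w)=(\mathcal L_Xg_0+2\psi g_0,\ Xw_0+\omega)$. The conditions are
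\[
\Delta\psi=0,\quad\Delta\omega=(n-2)\zeta\cdot\nabla\psi-2n\psi\ \mbox{ in }B,\qquad\omega=f,\quad\pa_r\omega=f-\psi\ \mbox{ on }\Sp.
\]
They are solved by $\psi=-\frac{n+2k}nf$ and $\omega=f+\frac{(n-2)k-2n}nw_0f$. Then
\[
E'(\D X)=\nabla^2\omega+\mathrm d\psi\otimes\zeta+\zeta\otimes\mathrm d\psi+(n-2)w_0\nabla^2\psi+(2-k)\psi g_0.
\]
On $\Sp$ this gives $E'(\D X)(\zeta,\zeta)=-\frac{n-2}nk(k-1)f$, which we insert in \eqref{bdry}. Finally, for any trace-free, divergence-free $T$, integration by parts gives
\be\label{cross}
\B(\D X,T)=-\frac12\int_\Sp\big(T(\zeta,\nabla\omega)+n\psi\,T(\zeta,\zeta)\big).
\ee
This vanishes for $T=S'$.
\end{proof}

Let $H$ be a polynomial on $\R^n_+$ of degree less than $m/2$. Then $(1-\chi^R)H=O(R^{-1/4}r^{m/2-1/4})$, so $\chi^RH\to H$ with respect to $\B$, by \eqref{Bbound}. Consequently $\B$ is symmetric on such tensors, the $f_k(H)$ with $k\ge2$ are defined as limits, and $\B(H,H)$ is at least the boundary term in \eqref{B}. If $H=\D X$ with $X$ polynomial, we cut off $X$ instead. Then $f=-\varrho\,X\cdot e_n$, where the last product is taken in $\R^n_+$, and \eqref{B} holds for every such $H'$ with no interior term.

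We call $H$ \emph{trivial} if $H=\D X$ for a polynomial field $X$ tangent to $\pa\R^n_+$. For each $d\ge1$, fix a complement $\mathcal H_d$ of the trivial tensors among the homogeneous trace-free tensors of degree $d$.

\begin{lem}\label{coer}
Let $H\in\mathcal H_d$. If $d<m/2$, then $\B(H,H)\ge c|H|^2$. If $d=m/2$, then $\B(H,1_{\{|x|<R\}}H)\ge(c\log R-C)|H|^2$.
\end{lem}

\begin{proof}
Let $Q=(1,2)^m\times(0,1)$, let $Q'$ be its bottom face, and put
\[
[H]=\inf_X\big(\|H-\D X\|_{L^2(Q)}+\|X\cdot e_n\|_{L^2(Q')}\big).
\]
By Korn's inequality the infimum is attained. For $n\ge3$, the third derivatives of $X$ are linear combinations of the second derivatives of $\D X$. So a polynomial $H$ with $[H]=0$ is trivial, and $[\cdot]$ is a norm on $\mathcal H_d$.

Now let $H$ be smooth on $\overline B$. We claim that
\be\label{dyadic}
\B(H,H)\ge c\sum_{j\ge0}2^{-jm}[H(2^j\cdot)]^2.
\ee
Since $S$ is orthogonal to constant tensors, the weighted Poincar\'e inequality gives $\int_B|S|^2\le C\int_Bw_0|\nabla S|^2$. With $\rho=|\zeta-e_n|$ we have $-\dv(w_0\nabla\rho^{-1})=((n-2)w_0\rho^{-2}-\frac12)\rho^{-1}$. Together these give the Hardy inequality $\int_Bw_0\rho^{-2}|S|^2\le C\int_Bw_0|\nabla S|^2$. Apply $\int_Q\varphi^2\le C\int_Qx_n(\varphi^2+|\nabla\varphi|^2)$ to $\varphi=|S(2^j\cdot)|$ and sum, to get
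\[
\sum_j2^{-jm}\|S(2^j\cdot)\|_{L^2(Q)}^2\le C\B(H,H).
\]
By subtracting a conformal Killing field from $X$, we may assume that $f_0=f_1=0$. Then $\int_\Sp|\nabla f|^2\le C\B(H,H)$. On each cube $2^jQ$, subtract further a multiple of the field $\zeta$, so that $f$ has mean zero on $2^jQ'$. By the Poincar\'e inequality, the normal component of $2^{-j}X(2^j\cdot)$ has squared $L^2(Q')$ norm at most $C2^{jm}\int_{\zeta(2^jQ')}|\nabla f|^2$. This proves \eqref{dyadic}.

The lemma follows by applying \eqref{dyadic} to $\chi^RH$. When $d=m/2$, we also use that $\B(\chi^RH,\chi^RH)-\B(H,1_{\{|x|<R\}}H)=O(|H|^2)$. This follows from \eqref{Bbound} and $(1-\chi^R)H=O(|H|R^{-1/2}r^{n/2})$.
\end{proof}

For polynomials of degree less than $m/2$, define the Pohozaev form
\[
\Pi(H)=\B(H,x\cdot\nabla H).
\]

\begin{lem}\label{seven}
If $n\le7$, then $\Pi$ is positive definite on $\bigoplus_{1\le d<m/2}\mathcal H_d$.
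\end{lem}

\begin{proof}
For $n\le5$ at most one degree occurs, and Lemma \ref{coer} applies. Let $m\in\{5,6\}$. Then $\Pi(H_1+H_2)=\B(H_1,H_1)+3\B(H_1,H_2)+2\B(H_2,H_2)$. By Lemma \ref{coer}, it suffices to prove that
\be\label{corr}
\B(H_1,H_2)^2\le\theta\,\B(H_1,H_1)\B(H_2,H_2)\quad\mbox{for some }\theta<8/9.
\ee

We use linearized conformal normal coordinates, with vector fields that need not be tangent to the boundary. They show that $H_1=\D X$ with $X$ quadratic, and $H_2=\mathcal W(\cdot,x,\cdot,x)+\D X'$ with $X'$ cubic and $\mathcal W$ an algebraic Weyl tensor. Thus $f_k(H_1)=(\varrho Y_1)_k$ for $k\ge2$, where $Y_1$ is a harmonic quadratic form on $\R^m$. The field $X'$ contributes to $f_k(H_2)$ only terms which are odd in $x'$.

To find the even part, put $T=\mathcal W(\cdot,x+e_n,\cdot,x+e_n)$ and $Y=\mathcal W(e_n,x,e_n,x)$. Up to a trivial constant tensor,
\[
\mathcal W(\cdot,x,\cdot,x)=T+\D X'',\qquad X''=\mathcal W(\cdot,x,e_n,x),\qquad X''\cdot e_n=Y.
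\]
On $B$ we have $T=4|\zeta-e_n|^{-4}\mathcal W(\cdot,\zeta-e_n,\cdot,\zeta-e_n)$, which is trace-free and divergence-free. Its singularity at $e_n$ does not contribute to \eqref{cross}. Moreover $T(\zeta,\zeta)=Y(x')$, whose normal derivative vanishes on $\Sp$. Since $\dv(T\zeta)=0$, the tangential part of $T\zeta$ has divergence $-(m-1)Y$ on $\Sp$. So for $f$ of degree $k$, the right side of \eqref{cross} equals
\[
-\frac m2\int_\Sp Y(f+\psi)=\frac{mk}n\int_\Sp Yf.
\]
That is, $f_k(T)=\frac m{(m-1)(k-1)}(Y)_k$. A direct computation gives $(-\Delta_\Sp-m)(\varrho Y)=mY$, so $m(Y)_k=(k-1)(k+m)(\varrho Y)_k$. Hence the even part of $f_k(H_2)$ is
\[
\Big(\frac{k+m}{m-1}-1\Big)(\varrho Y)_k=\frac{k+1}{m-1}(\varrho Y)_k.
\]

We now use the classical Gegenbauer expansion and norms
\be\label{geg}
(1-s)^{-\alpha}=C\sum_{j\ge0}(j+\nu)\frac{(\alpha)_j}{(2\nu+1-\alpha)_j}C_j^\nu(s),\qquad\|C_j^\nu\|^2=C'\frac{(2\nu)_j}{j!\,(j+\nu)}.
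\ee
Since $\varrho Y=Y(\zeta')/(1-\zeta_n)$, we take $\alpha=1$ and $2\nu=m+3$. We find that $k(k-1)\int_\Sp(\varrho Y)_k(\varrho Y_1)_k$ is a fixed multiple of $\langle Y,Y_1\rangle\sigma_k$, where $\sigma_k=(2k+m-1)k!/(k+m)!$. So \eqref{corr} holds with
\[
\theta=\frac{\big(\sum_{k\ge2}(k+1)\sigma_k\big)^2}{\sum_{k\ge2}\sigma_k\ \sum_{k\ge2}(k+1)^2\sigma_k}.
\]
These sums follow from $\sum_{k\ge2}\frac{k!}{(k+j)!}=\frac2{(j-1)(j+1)!}$. The $\sigma$-averages of $k+1$ and $(k+1)^2$ are $\frac{24}5$ and $\frac{192}5$ for $m=5$, and $\frac{25}6$ and $\frac{45}2$ for $m=6$. Thus $\theta=\frac35$ or $\theta=\frac{125}{162}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i) and (iii)]
We prove a uniform upper bound for the positive solutions of
\be\label{homotopy}
v=\T(v)+s,\qquad s\ge0.
\ee
The constant $s$ is bounded, because $\min v\ge c(\min v)^{\frac{n+2}n}+s$. Suppose that $\max v_i\to\infty$.

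Choose charts centered at maximum points, and conformal metrics of the form $e^h$ in these charts, with $\operatorname{tr}h=0$ and $h(0)=0$. Let $X$ be tangent to the boundary and homogeneous of degree $d+1$. The change of coordinates $x\mapsto x-X$, followed by normalization of the determinant, changes $h$ by $-\D X+O(|x|^{d+1})$. So we may assume that the Taylor terms of degree $d\le m/2$ lie in $\mathcal H_d$. All these changes are uniformly bounded in $i$.

Proposition \ref{sign} gives a frame with $c_n\ge0$. Condition \eqref{hyp} holds with the rescaled Taylor polynomial $H=\sum H_d$ and $\va_d=|H_d|$. Let $H_<=\sum_{d<m/2}H_d$. We have
\be\label{pos}
\Pi(H_<)\ge c|H_<|^2.
\ee
In case (i) this is Lemma \ref{seven}. In case (iii) we may assume $n\ge4$. Then $|H_1|\ge c\lda$ and $|H_d|\le C\lda^d$, so \eqref{pos} follows from Lemma \ref{coer}.

The terms of $\B$ which mix $H_<$ with $H_{m/2}$ are $O(|H_<||H_{m/2}|)=o(\E)$. By \eqref{pos}, Lemma \ref{coer} and Proposition \ref{exp},
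\[
A_nc_n\le-c(\E-\lda^m)-\lda^m\ms_n(\delta)+(C\delta^{1/2}+o(1))\E.
\]
If $\lda^m/\E\to0$, the right side is negative for a small fixed $\delta$ and large $i$. Otherwise $\E\le C\lda^m$ along a subsequence, and it is negative by Lemma \ref{mass}. This contradicts $c_n\ge0$, and the upper bound is proved.

A solution of \eqref{EL} satisfies $\max v\le C(\max v)^{\frac{n+2}n}$, so $\max v\ge c$. By local regularity the solutions are equicontinuous. The positivity of $P$ then gives $v=\T(v)\ge C^{-1}$, and local regularity gives the $C^k$ bounds.
\end{proof}

\begin{rem}
The dimension enters this proof only through \eqref{pos}. We do not know whether compactness holds for all metrics when $8\le n\le19$. In each of these dimensions it would follow from the positivity of $\Pi$ on the finite dimensional space $\bigoplus_{1\le d<m/2}\mathcal H_d$.
\end{rem}

\section{Conformally flat case}\label{s6}

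Flatten the Euclidean domain $\{x_n>\Psi(x')\}$ by $x\mapsto x+\Psi(x')e_n$. The resulting metric has determinant one, and its logarithm is $\D(\Psi e_n)+O(|\nabla\Psi|^2)$. So we study $H_F=\D(Fe_n)$, where $F$ is a polynomial on $\R^m$ with $\deg F-1<m/2$. We write $\Pi(F)=\Pi(H_F)$.

Put $\mu_k=k(k+m-1)$. For $k\ge2$ let $\gamma_k=C\frac{(k-1)\,k!}{(k+m)!}$, normalized by $\sum_{k\ge2}\gamma_k=1$. For a real polynomial $p$ of one variable, put
\[
a_k(p)=\gamma_k\,p(\mu_k)\,p(\mu_{k+1}).
\]

\begin{lem}\label{sum}
The form $\Pi$ splits as a direct sum under the decomposition of $F$ along an orthogonal basis of spherical harmonics in $x'$. Let $F=Y(x')Q(|x'|^2)$, with $Y$ homogeneous and harmonic of degree $\ell$, and suppose that $F\notin\operatorname{span}\{1,x_1,\dots,x_m,|x'|^2\}$. Then there is $p\ne0$ with $\deg F=2\deg p+2+|\ell-2|$ and
\[
\Pi(F)=\sum_{k\ge2}\theta_ka_k(p).
\]
Here $\theta_k=\prod_{r=2}^{\ell-1}(k-r)(k+r+m)$ for $\ell\ge2$, $\theta_k=k(k+m)$ for $\ell=1$, and $\theta_k=k(k+m)(k+1)(k+m-1)$ for $\ell=0$. Every $p$ of the allowed degrees occurs.
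\end{lem}

\begin{proof}
Let $f=-\varrho F$ and $s=\zeta_n$. We have $x\cdot\nabla H_F=H_{x'\cdot\nabla F-F}$, which corresponds to the function $\nabla s\cdot\nabla f+sf$ on $\Sp$. Moreover
\[
\nabla s\cdot\nabla f_k+sf_k=-(k-1)(sf_k)_{k+1}+(k+m)(sf_k)_{k-1}.
\]
Since $f\in H^1(\Sp)$, \eqref{B} gives
\[
\Pi(F)=\frac{m(n-2)}n\sum_{k\ge2}k(k-1)\int_\Sp sf_kf_{k+1}.
\]
This proves the splitting.

Modulo harmonics of degree at most one, $f$ is a combination of the functions $Y(\zeta')(1-s)^{-\alpha}$ with integers $\alpha\ge\alpha_0=\max(\ell-1,1)$. Let $2\nu=2\ell+m-1$ and $k=\ell+j$. Raising $\alpha$ by one multiplies the $j$th coefficient in \eqref{geg} by a constant times $(\alpha+j)(2\nu-\alpha+j)$, which is a monic linear function of $\mu_k$. Hence
\[
f_k=(j+\nu)\,b_j\,Y(\zeta')C_j^\nu(s),\qquad b_j=\frac{(\alpha_0)_j}{(2\nu+1-\alpha_0)_j}\,p(\mu_k).
\]
The coefficient of $C_{j+1}^\nu$ in $sC_j^\nu$ is $\frac{j+1}{2(j+\nu)}$. So $\int sf_kf_{k+1}=C\frac{(2\nu+1)_j}{j!}b_jb_{j+1}$ with $C>0$. Substituting $b_j$ and rescaling $p$ gives the formula.
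\end{proof}

We call a summable sequence $(a_k)_{k\ge2}$ \emph{good} if $\sum_{k\ge k_0}a_k>0$ for every $k_0\ge2$. By summation by parts, a good sequence remains good when it is multiplied by a nonnegative, nondecreasing, nonzero sequence, as long as the product is summable. The sequences $\theta_k$ in Lemma \ref{sum} are multipliers of this kind.

\begin{lem}\label{nineteen}
{\rm (a)} If $m\le18$, $p\ne0$ and $4\deg p+2<m$, then $a_k(p)$ is good.

{\rm (b)} If $m\ge19$, there is a cubic $p$ with $\sum_{k\ge2}a_k(p)<0$.
\end{lem}

\begin{proof}
\emph{Step 1: Two matrices.} Let $z=k(k+m)$ and $\varphi_r=\prod_{0\le s<r}(z+s(m-s))$. Gauss's summation of ${}_2F_1(r+2,3;m+3-r;1)$ gives
\be\label{mom}
\sum_{k\ge2}\gamma_k\varphi_r=\frac{(r+1)!\,(m-1)!}{(m-r-1)!}\cdot\frac{m(m-1)(m-2)}{(m-2r)(m-2r-1)(m-2r-2)}.
\ee
In the basis $p_j(\mu)=\prod_{0\le s<j}(\mu+s(m-1-s))$ we have
\[
\tfrac12\big(p_j(\mu_k)p_l(\mu_{k+1})+p_l(\mu_k)p_j(\mu_{k+1})\big)=z^{-1}\varphi_j\varphi_l\,\big(z+\tfrac m2(j+l)-jl\big).
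\]
Let $m=18$. For $r=0,\dots,6$, the sums \eqref{mom} are
\[
1,\quad\tfrac{1734}{35},\quad\tfrac{332928}{91},\quad\tfrac{3995136}{11},\quad46609920,\quad7790515200,\quad1832329175040.
\]
Thus the form $\sum_{k\ge2}a_k(p)$ on polynomials of degree at most three has the matrix
\[
G=\begin{pmatrix}
1&\frac{2049}{35}&\frac{2209626}{455}&\frac{2599937568}{5005}\\[1mm]
\frac{2049}{35}&\frac{332928}{91}&\frac{48274560}{143}&\frac{464767488}{11}\\[1mm]
\frac{2209626}{455}&\frac{48274560}{143}&\frac{400845312}{11}&\frac{63294939648}{11}\\[1mm]
\frac{2599937568}{5005}&\frac{464767488}{11}&\frac{63294939648}{11}&1315038965760
\end{pmatrix}.
\]
The form $\sum_{k\ge3}a_k(p)$ has the matrix $G'=G-\frac{34}{95}(\mathbf a\otimes\mathbf b+\mathbf b\otimes\mathbf a)$, where $\mathbf a=(1,38,2052,139536)$ and $\mathbf b=(1,60,4560,410400)$. Gaussian elimination gives the following pivots, rounded:
\begin{align*}
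G:&\qquad1,\quad231.28,\quad5.8203\cdot10^5,\quad3.175\cdot10^9;\\
G':&\qquad0.28421,\quad88.542,\quad3.5583\cdot10^5,\quad2.049\cdot10^{10}.
\end{align*}
So both matrices are positive definite.

\emph{Step 2: Reduction to real roots and to $m=18$.} Suppose that $p$ has a factor $(\mu-\alpha)^2+b^2$, and put $A_k=\mu_k-\alpha$. This factor contributes
\[
(A_kA_{k+1})^2+2b^2A_kA_{k+1}+b^2(2k+m)^2+b^4
\]
to $a_k(p)$. Hence it suffices to prove (a) for polynomials with real roots. A root which is at most $\mu_2$ contributes a nonnegative nondecreasing factor, and may be dropped. So we consider roots $\mu_{\kappa_1},\dots,\mu_{\kappa_J}$, with real $\kappa_j>2$ and $J\le3$. Up to a positive constant,
\be\label{product}
a_k=a_k^{(m)}(\kappa)=\frac{(k-1)\,k!}{(k+m)!}\prod_{j=1}^J(k-\kappa_j)(k+1-\kappa_j)(k+\kappa_j+m-1)(k+\kappa_j+m).
\ee
We have
\be\label{mono}
a_k^{(m)}(\kappa)=a_k^{(m+1)}(\kappa)\cdot(k+m+1)\prod_j\frac{k+\kappa_j+m-1}{k+\kappa_j+m+1},
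\ee
and the multiplier is positive and increasing in $k$. So it suffices to treat $m=18$.

\emph{Step 3: Proof of (a).} Let $m=18$. We use induction on $\lceil\max_j\kappa_j\rceil$, the case with no roots being obvious. The tails with $k_0=2,3$ are positive by Step 1. Let $\kappa_j'=\kappa_j-1$. By induction, after dropping any $\kappa_j'\le2$, the sequence $a_k(\kappa')$ is good. From \eqref{product}, $a_{k+1}(\kappa)=t_ka_k(\kappa')$, where $t_k>0$ and
\[
\frac{t_{k+1}}{t_k}=\Big(1+\frac{17k-38}{k^2(k+20)}\Big)\prod_j\Big(1-\frac4{(k+\kappa_j+18)^2}\Big)\ge\Big(1+\frac{17k-38}{k^2(k+20)}\Big)\Big(1-\frac{12}{(k+20)^2}\Big).
\]
For $k\ge3$ this is at least $1$, because $(17k-38)(k+19)\ge12k^2$. Summation by parts shows that the tails of $a_k(\kappa)$ with $k_0\ge4$ are positive.

\emph{Step 4: Proof of (b).} Take $\kappa=(2.7,\,7,\,18)$ and $p$ monic. For $m=19$,
\[
p(\mu_k)p(\mu_{k+1})=(z-35.19)(z-58.59)(z-150)(z-182)(z-612)(z-666),
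\]
and \eqref{mom} gives $\sum_{k\ge2}a_k(p)\approx-5.88\cdot10^{10}<0$. For every $m$ we have $a_2<0$, and $a_k\ge0$ for $k\ge3$. By \eqref{mono}, the sum therefore stays negative when $m$ increases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Near a boundary point, $M$ is conformal to a Euclidean domain $\{x_n>\Psi(x')\}$. After a M\"obius transformation, $\Psi(0)=0$, $\nabla\Psi(0)=0$ and $\Delta\Psi(0)=0$. Condition \eqref{hyp} holds with $H=H_F$, where $F$ is the Taylor polynomial of $\lda^{-1}\Psi(\lda\,\cdot)$ of degree $\lfloor m/2\rfloor+1$.

The tensor $H_F$ is trivial only if $F$ is the normal component of a conformal Killing field, that is, $F\in\operatorname{span}\{1,x_1,\dots,x_m,|x'|^2\}$. So the spaces $\mathcal H_d$ can be chosen to contain the homogeneous parts of all our normalized $H_F$. Lemmas \ref{sum} and \ref{nineteen}(a) give \eqref{pos}. The rest of the proof in Section \ref{s5} is unchanged.
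\end{proof}

For Theorem \ref{counter}, let $\mathcal F_F(\xi,t)=\B(H,H)$ with $H=H_F(\xi+t\,\cdot)$, where $\xi\in\R^m$ and $t>0$. Then
\be\label{grad}
t\,\pa_t\mathcal F_F=2\B(H,X_nH),\qquad t\,\pa_{\xi_a}\mathcal F_F=-2\B(H,X_aH)\quad(a<n).
\ee

\begin{lem}\label{nondeg}
If $m\ge19$, there is an even polynomial $F$ of degree at most $8$ such that $(0,1)$ is a nondegenerate critical point of $\mathcal F_F$.
\end{lem}

\begin{proof}
For even $F$, the function $\mathcal F_F$ is even in $\xi$. So $(0,1)$ is critical exactly when $\Pi(F)=0$, and the Hessian there is block diagonal. On even polynomials of degree at most $8$, the form $\Pi$ is positive on the harmonic quadratics and, by Lemma \ref{nineteen}(b), indefinite. It is thus irreducible, and any polynomial vanishing on its real null cone is divisible by it. It therefore suffices to show separately that $(t\pa_t)^2\mathcal F_F(0,1)$ and $\det\nabla_\xi^2\mathcal F_F(0,1)$ do not vanish identically on this cone.

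The first is a quadratic form which equals $4(d-1)\Pi(F)$ when $F$ is homogeneous of degree $d$. By Lemma \ref{coer} it is not a multiple of $\Pi$.

For the second, take $F=YQ(|x'|^2)$ with $Y=\langle\sigma x',x'\rangle$, where $\sigma\ne0$ is symmetric and trace-free and $\deg Q\le3$. By $O(m)$-equivariance,
\[
\Pi(F)=q_0(Q)|\sigma|^2,\qquad\nabla_\xi^2\mathcal F_F(0,1)=q_1(Q)|\sigma|^2I+q_2(Q)\sigma^2,
\]
where the $q_j$ are quadratic forms and $q_0$ is indefinite. The form $mq_1+q_2$ vanishes at $Q=1$, since $\mathcal F_Y$ does not depend on $\xi$, whereas $q_0(1)>0$.

The form $mq_1+q_2$ is not identically zero. Otherwise, by scaling, $\Delta_\xi\mathcal F_F(0,t)=0$ for all $t$. But $\mathcal F_F$ is a polynomial whose lowest term in $t$ is $Ct^2|\mathring\nabla^2F(\xi)|^2$, where $C>0$ and $\mathring\nabla^2$ is the trace-free Hessian. For $F=Y(1+|x'|^2)$ we have $\Delta|\mathring\nabla^2F|^2(0)=(4m+16)|\nabla^2Y|^2\ne0$.

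Hence $mq_1+q_2$ is not a multiple of $q_0$, and there is $Q$ with $q_0(Q)=0$ and $(q_1(Q),q_2(Q))\ne(0,0)$. For generic $\sigma$ the Hessian in $\xi$ is then invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $F$ be given by Lemma \ref{nondeg}. Put $\tau_j=2^{-j}$, $y_j=e_1/j$ and
\[
\Psi(x')=\sum_{j\ge j_0}\tau_j^9\,\chi\big(10j^2(x'-y_j)\big)\,F\Big(\frac{x'-y_j}{\tau_j}\Big).
\]
The terms have disjoint supports, and the $j$th term has $C^k$ norm $O(j^{2k}\tau_j)$. So $\Psi\in C_c^\infty$, and $\Psi\to0$ smoothly as $j_0\to\infty$. Let $M$ be the closure of $\zeta(\{x_n>\Psi(x')\})$. For large $j_0$ it is a smooth convex domain close to $\overline B$. Its boundary contains an open piece of $\Sp$ but is different from $\Sp$, so it is not a ball.

For $(\xi,t)$ in a small closed ball about $(0,1)$, use the flattening chart centered over $y_j+\tau_j\xi$, and take $\lda=t\tau_j$. Near the center, $\Psi$ coincides with a polynomial of degree at most $8$. By Taylor's theorem, \eqref{hyp} holds with
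\[
H=\tau_j^8H_F(\xi+t\,\cdot),\qquad\beta_0=\tau_j^8r^7.
\]
Since $m\ge19$, we have $\E\asymp\tau_j^{16}$ and $\lda^m=o(\E)$. Apply Proposition \ref{exp} along an arbitrary sequence of parameters, and let $j\to\infty$ and then $\delta\to0$. By \eqref{grad}, the continuous maps $(\xi,t)\mapsto\tau_j^{-16}\mathbf c$ converge uniformly to $t\nabla\mathcal F_F$ multiplied by a constant invertible diagonal matrix. The limit has a nondegenerate zero at $(0,1)$. By degree theory, for every large $j$ there is $(\xi,t)$ with $\mathbf c=0$.

The corresponding $V$ satisfies $V=\T(V)$. In the Euclidean metric of $M$, it is a solution of \eqref{EL} whose maximum is comparable to $\tau_j^{-\frac{n-2}2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The map $\T$ is continuous and compact on the cone of nonnegative functions in $C(\pa M)$. We have shown that the solutions of \eqref{homotopy} are uniformly bounded, and that there are none for large $s$. So the fixed point index of $\T$ on a large ball is $0$. Since $\T$ is homogeneous of degree greater than one, its index on a small ball about $0$ is $1$. The nonzero fixed points are exactly the solutions of \eqref{EL}, so their total index is $-1$.
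\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{A1} S. Almaraz, \emph{A compactness theorem for scalar-flat metrics on manifolds with boundary.} Calc. Var. Partial Differential Equations \textbf{41} (2011), 341--386.

\bibitem{A2} S. Almaraz, \emph{Blow-up phenomena for scalar-flat metrics on manifolds with boundary.} J. Differential Equations \textbf{251} (2011), 1813--1840.

\bibitem{B1} S. Brendle, \emph{Convergence of the Yamabe flow in dimension 6 and higher.} Invent. Math. \textbf{170} (2007), 541--576.

\bibitem{B2} S. Brendle, \emph{Blow-up phenomena for the Yamabe equation.} J. Amer. Math. Soc. \textbf{21} (2008), 951--979.

\bibitem{BM} S. Brendle and F. Marques, \emph{Blow-up phenomena for the Yamabe equation II.} J. Differential Geom. \textbf{81} (2009), 225--250.

\bibitem{C} T. Carleman, \emph{Zur Theorie der Minimalfl\"achen.} Math. Z. \textbf{9} (1921), 154--160.

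\bibitem{CJR} X. Chen, T. Jin and Y. Ruan, \emph{An existence theorem on the isoperimetric ratio over scalar-flat conformal classes.} J. Differential Equations (2020); arXiv:1910.01512.

\bibitem{D} S. Dain, \emph{Generalized Korn's inequality and conformal Killing vectors.} Calc. Var. Partial Differential Equations \textbf{25} (2006), 535--540.

\bibitem{GZ} M. Gluck and M. Zhu, \emph{An extension operator on bounded domains and applications.} Calc. Var. Partial Differential Equations \textbf{58} (2019).

\bibitem{HWY1} F. Hang, X. Wang and X. Yan, \emph{Sharp integral inequalities for harmonic functions.} Comm. Pure Appl. Math. \textbf{61} (2008), 54--95.

\bibitem{HWY} F. Hang, X. Wang and X. Yan, \emph{An integral equation in conformal geometry.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 1--21.

\bibitem{H} M. Herzlich, \emph{Computing asymptotic invariants with the Ricci tensor on asymptotically flat and asymptotically hyperbolic manifolds.} Ann. Henri Poincar\'e \textbf{17} (2016), 3605--3617.

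\bibitem{J} S. Jacobs, \emph{An isoperimetric inequality for functions analytic in multiply connected domains.} Mittag-Leffler Institute report, 1972.

\bibitem{JLX} T. Jin, Y.Y. Li and J. Xiong, \emph{The Nirenberg problem and its generalizations: a unified approach.} Math. Ann. \textbf{369} (2017), 109--151.

\bibitem{JX} T. Jin and J. Xiong, \emph{On the isoperimetric quotient over scalar-flat conformal classes.} arXiv:1709.03644.

\bibitem{KMS} M. Khuri, F. Marques and R. Schoen, \emph{A compactness theorem for the Yamabe problem.} J. Differential Geom. \textbf{81} (2009), 143--196.

\bibitem{KMW} S. Kim, M. Musso and J. Wei, \emph{Compactness of scalar-flat conformal metrics on low-dimensional manifolds with constant mean curvature on boundary.} arXiv:1906.01317.

\bibitem{LZ} Y.Y. Li and L. Zhang, \emph{Compactness of solutions to the Yamabe problem II.} Calc. Var. Partial Differential Equations \textbf{24} (2005), 185--237.

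\bibitem{M} F. Marques, \emph{A priori estimates for the Yamabe problem in the non-locally conformally flat case.} J. Differential Geom. \textbf{71} (2005), 315--346.

\bibitem{MT} P. Miao and L.-F. Tam, \emph{On the volume functional of compact manifolds with boundary with constant scalar curvature.} Calc. Var. Partial Differential Equations \textbf{36} (2009), 141--171.

\bibitem{S} R. Schoen, \emph{On the number of constant scalar curvature metrics in a conformal class.} In: Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math. \textbf{52} (1991), 311--320.

\bibitem{SY1} R. Schoen and S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity.} Comm. Math. Phys. \textbf{65} (1979), 45--76.

\bibitem{SY2} R. Schoen and S.-T. Yau, \emph{Positive scalar curvature and minimal hypersurface singularities.} Surveys in Differential Geometry \textbf{24} (2022), 441--480.

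\bibitem{Se} J. Serrin, \emph{A symmetry problem in potential theory.} Arch. Rational Mech. Anal. \textbf{43} (1971), 304--318.

\bibitem{W} E. Witten, \emph{A new proof of the positive energy theorem.} Comm. Math. Phys. \textbf{80} (1981), 381--402.

\bibitem{X} J. Xiong, \emph{On a conformally invariant integral equation involving Poisson kernel.} arXiv:1709.04124.

\end{thebibliography}
\end{document}
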